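\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\half}{\tfrac12}
\newcommand{\bpartial}{\bar\partial}
\newcommand{\Remark}{\textit{Remark.}\ }
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

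\title[Stable solutions of the abelian Higgs model]{On stable solutions of the abelian Higgs model in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stable solutions of the self-dual abelian Higgs equations with nonzero Higgs field on $\CP^n$, and on every product of a flat torus and a Hermitian symmetric space of compact type. They are vortices, they minimize the energy, and they are parametrized by effective divisors. This gauge-theoretic counterpart of the Lawson--Simons theorem holds in every dimension and at every length scale.

The proof applies to a class of manifolds with non-negative curvature operator and to any number $r$ of Higgs fields. On $\R^4$ it identifies stable solutions of quadratic energy growth with polynomial maps $\C^2\to\C^r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

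\subsection{Motivation in Minimal Submanifolds}
Let $L$ be a Hermitian line bundle over a Riemannian manifold $X$. The self-dual abelian Higgs energy of a unitary connection $A$ and a section $u$ is
\[
\E_\epsilon(A,u)=\int_X|\nabla_Au|^2+\epsilon^2|F_A|^2+\frac{1}{4\epsilon^2}(1-|u|^2)^2 .
\]
Pigati and Stern \cite{PS} showed that its critical points of bounded energy concentrate, as $\epsilon\to0$, on stationary integral varifolds of codimension two. On a K\"ahler manifold, the role of complex hypersurfaces is played by solutions of a first order system, the vortex equation. Complex hypersurfaces minimize area, and vortices minimize energy.

For area there is a classical converse. Lawson and Simons \cite{LS} proved that stable closed integral currents in $\CP^n$ are integer combinations of complex subvarieties. The corresponding problem in gauge theory is the following.

\begin{question}\label{question}
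Is every stable critical point of $\E_\epsilon$ on $\CP^n$ with $u\not\equiv0$ a vortex? Is the same true on flat tori and on the other Hermitian symmetric spaces of compact type?
\end{question}

Cheng \cite{Cheng} posed the question for closed surfaces and answered it for $\CP^1$ and $\T^2$. To our knowledge it has remained open for $\CP^n$ with $n\geq2$. It cannot be settled by passing to the limit in \cite{PS}, since it asks for an exact equation at a fixed $\epsilon$. In this paper we answer Question \ref{question} affirmatively.

\subsection{Statement of Main Results}
Replacing the metric $g$ by $\epsilon^{-2}g$, we set $\epsilon=1$. We allow $u$ to be a section of $L^{\oplus r}$ for any $r\geq1$. Write $F_A=-iF$, $\nabla=\nabla_A$ and
\[
h=\half(1-|u|^2),\qquad e=|\nabla u|^2+|F|^2+h^2,\qquad \E=\int_Xe .
\]
A \emph{solution} is a smooth pair $(A,u)$ satisfying the Euler--Lagrange equations
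\begin{equation}\label{EL}
\nabla^*\nabla u=hu,\qquad d^*F=\im\langle\nabla u,u\rangle .
\end{equation}
It is \emph{stable} if the second variation of $\E$ is non-negative on compactly supported variations. The gauge group is denoted by $\SG$.

Let $X=\T\times M$, where $\T$ is a flat torus and $M$ is a Hermitian symmetric space of compact type. Either factor may be a point. The harmonic representative $\Theta$ of $2\pi c_1(L)$ is parallel, and in a suitable orthonormal frame
\[
\Theta=\sum_{p=1}^m\lambda_p\,e^{2p-1}\wedge e^{2p},\qquad\lambda_p>0 .
\]
Set $\tau(L)=\sum\lambda_p$. Let $I_L$ be the parallel endomorphism of $TX$ that sends $e_{2p-1}\mapsto e_{2p}\mapsto-e_{2p-1}$ and vanishes on $\ker\Theta$. The leaves of $\ker\Theta$ are the fibers of a Riemannian submersion $\pi:X\to Z$, and $I_L$ makes $Z$ a compact K\"ahler manifold; see Section \ref{closed}.

\begin{theorem}\label{main}
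Let $X=\T\times M$. If $\tau(L)\geq\half$, every stable solution has $u\equiv0$. If $\tau(L)<\half$, there is a bijection
\begin{multline*}
\{\text{stable solutions with }u\not\equiv0\}/\SG\ \leftrightarrow\\
\{(\SL,f):0\neq f\in H^0(Z,\SL)^{\oplus r}\}/\text{isomorphism},
\end{multline*}
where $\SL$ ranges over holomorphic line bundles on $Z$ such that $\pi^*\SL$ is smoothly isomorphic to $L$. These solutions are absolute minimizers of $\E$.

When $X=M$, a solution is stable if and only if it is an absolute minimizer, whether or not $u\equiv0$.
\end{theorem}

For example, take $r=1$, give $\CP^n$ the metric of holomorphic sectional curvature $4$, and let $L$ have degree $d\neq0$. If $4n|d|\epsilon^2<1$, stable critical points of $\E_\epsilon$ correspond to effective divisors of degree $|d|$. Otherwise the only one, up to gauge, is $u=0$, $F=\Theta$. On a flat torus, $Z$ is an abelian variety and $f$ is a theta function.

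The main step is to show that stability implies a first order equation. We prove this for the following manifolds.

\begin{definition}\label{admissible}
A complete connected Riemannian manifold $X$ is \emph{admissible} if its curvature operator is non-negative and it has an isometric immersion into a flat manifold $\R^a\times\T^b$ such that
\[
D:=\Ric-\sum\nolimits_\nu B_\nu^2\geq0 .
\]
Here the $B_\nu$ are the shape operators of an orthonormal normal frame.
\end{definition}

Euclidean spaces, flat tori, Hermitian symmetric spaces of compact type, round spheres, and all products of these are admissible; see Appendix \ref{A}.

A \emph{partial complex structure} is a parallel skew endomorphism $I$ of $TX$ with $I^3=-I$. Put $\omega_I=g(I\cdot,\cdot)$. We call $(A,u)$ an \emph{$I$-vortex} if, for all tangent vectors $v,w$,
\begin{equation}\label{vortex}
\nabla_{Iv}u=i\nabla_vu,\qquad F(Iv,Iw)=F(v,w),\qquad\langle F,\omega_I\rangle=h .
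\end{equation}
For invertible $I$ this is the usual vortex equation. In general it also requires $\nabla u$ and $F$ to vanish along $\ker I$. For $I=0$ it describes a \emph{vacuum}: $\nabla u=0$, $F=0$, $|u|=1$.

Let $X_R$ be the ball of radius $R$ about a fixed point. We say that $(A,u)$ has \emph{quadratic energy growth} if $\int_{X_R}e\leq CR^2$ for $R\geq1$. This is automatic when $X$ is closed.

\begin{theorem}\label{stable}
Let $X$ be admissible, and let $(A,u)$ be a solution with quadratic energy growth and $u\not\equiv0$. The following are equivalent:
\begin{enumerate}
\item $(A,u)$ is stable;
\item $(A,u)$ is an $I$-vortex for some partial complex structure $I$;
\item $(A,u)$ minimizes the energy among its compactly supported perturbations.
\end{enumerate}
In (2), $I$ can be chosen so that $F(v,Iv)>0$ for all nonzero $v\in\ran I$.
\end{theorem}

When there is no nonzero parallel $2$-form, this is a non-existence theorem.

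\begin{theorem}\label{vacuum}
If $X$ is admissible, closed and simply connected, and $b_2(X)=0$, then every stable solution is a vacuum. This applies to $\mathbb{HP}^n$, $\mathbb{OP}^2$, $SU(n)$ and $Sp(n)$, and to closed convex hypersurfaces in $\R^{n+1}$, $n\geq3$, on which no principal curvature exceeds the sum of the others.
\end{theorem}

In Euclidean space the holomorphic data are polynomials.

\begin{theorem}\label{euclid}
A solution on $\R^4$ with quadratic energy growth is stable if and only if it is a $J$-vortex for a constant orthogonal complex structure $J$. For each $J$ there is a bijection
\begin{multline*}
\{J\text{-vortices with quadratic energy growth}\}/\SG\ \leftrightarrow\\
\{\text{nonzero polynomial maps }f:\C^2\to\C^r\}/\C^* .
\end{multline*}
If $f$ has degree $d$, then $\int_{X_R}e=(2\pi^2d+o(1))R^2$ as $R\to\infty$.
\end{theorem}

\Remark On $\R^n$ with $n\geq5$, the natural energy growth is $R^{n-2}$. Our results do not cover that case.

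\subsection{Connection to Previous Work}
On $\R^2$, every finite energy solution with $r=1$ is a vortex or an antivortex, by a theorem of Taubes \cite{JT}. On closed surfaces, Nagy and Oliveira \cite{NO} found other solutions with $u\not\equiv0$ and proved that they are unstable. Stable solutions on round spheres are treated by Cheng \cite{Cheng} in dimension two, by Jin \cite{Jin} in dimension three, and by Han, Jin and Wen \cite{HJW} in higher dimensions.

The closest result is due to Badran \cite{Badran}. For $r=1$ he proved that stable solutions on $\R^4$ with quadratic energy growth are holomorphic, and that every holomorphic curve of quadratic area growth occurs as a zero set. This is the analogue of Micallef's theorem \cite{Micallef} on stable minimal surfaces. His argument uses the splitting of $2$-forms into self-dual and anti-self-dual parts, which is special to dimension four. Badran, Guaraco and Halavati \cite{BGH} built on it to show that stable solutions in dimension three concentrate on geodesics. The relation between vortices on $\C^2$ and polynomials for $r=1$ goes back to Taubes \cite{Taubes}, and planar vortices with $r=2$ are described in \cite{GORS}. We therefore claim Theorem \ref{euclid} as new only for $r\geq2$.

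Our plan resembles Wang's classification of finite energy Seiberg--Witten monopoles on $\C\times\Sigma$ \cite{Wang}. He finds an identity in which the product of the holomorphic and antiholomorphic parts of the spinor appears with a definite sign, and he uses the parabolicity of $\C$ to show that the product vanishes. The solution is then a vortex, and vortices are matched with polynomial maps. Our argument has a similar shape for the second order equation \eqref{EL}, with the stability inequality in place of his identity.

Several ingredients are borrowed. Averaging the second variation over projections of parallel vector fields is due to Lawson and Simons \cite{LS}, and to Bourguignon and Lawson \cite{BL} in gauge theory. The strict inequality $D>0$ is the instability criterion for harmonic maps in \cite{HW,Ohnita}. Rotating the translation fields by a right angle is Micallef's idea. The logarithmic cut-off is used as in \cite{Micallef,Badran}, and Proposition \ref{kernel} is an elliptic form of Hamilton's strong maximum principle \cite{Hamilton}. The new ingredient is the tensor $N$ described next.

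\subsection{Strategy of Proof}
Since no complex structure is given in advance, we need a substitute for the product of holomorphic and antiholomorphic parts. Let $G$ be the Hermitian form $v\mapsto|\nabla_vu|^2$ on $TX\otimes\C$. The curvature $F$ solves a linear elliptic equation with source $2\im G$. We extend this equation to Hermitian tensors in a way that preserves positivity, and obtain a tensor
\[
N=T+iF\geq0 .
\]
Its real part $T$ tells us how to vary the connection. After averaging, the second variation is at most $-2\int\tr(G\bar N)$, up to a cut-off error. The non-negative function $\tr(G\bar N)$ is the product we need.

For instance, let $X$ be a flat torus and $r=1$, and let $K>0$ be the Green function of $-\Delta+|u|^2$. Then
\[
\int_X\tr(G\bar N)=2\int_X\int_XK(x,y)\Big|\sum_k\nabla_ku(x)\otimes\nabla_ku(y)\Big|^2dx\,dy .
\]
This vanishes exactly when the gradients of $u$ at all points span an isotropic subspace, and such a subspace is a partial complex structure.

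Section \ref{two} proves Theorem \ref{stable}, assuming two facts about $N$ that are established in Section \ref{technical}. Section \ref{closed} proves Theorems \ref{main} and \ref{vacuum}. Sections \ref{VP} and \ref{PV} prove Theorem \ref{euclid}. Appendix \ref{A} verifies admissibility in the examples.

\section{Stable Solutions $\Leftrightarrow$ Vortices}\label{two}

\subsection{Preliminaries}
We compute in orthonormal frames and sum over repeated indices. On functions, $\Delta=\dv\nabla$. Hermitian products are linear in the first variable. We identify $2$-tensors with matrices, so that $F(v,w)=v^tFw$, and write $Y:Y'=Y_{kl}Y'_{kl}$. Matrices carry the Hilbert--Schmidt norm, while forms carry the usual norm, so $|F|^2=\half F:F$. A bar denotes entrywise complex conjugation.

For any pair $(A,u)$ set
\[
\theta=\im\langle\nabla u,u\rangle,\qquad G_{kl}=\langle\nabla_lu,\nabla_ku\rangle=S_{kl}+i\Omega_{kl}.
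\]
Here $S$ is real symmetric, $\Omega$ is real skew, and $\langle Gv,v\rangle=|\nabla_vu|^2$ for $v\in TX\otimes\C$. Since $[\nabla_k,\nabla_l]u=-iF_{kl}u$, we have
\begin{equation}\label{dtheta}
d\theta=2\Omega-|u|^2F .
\end{equation}
The next identities are standard for $r=1$; see \cite{PS}.

\begin{lemma}
Every solution satisfies
\begin{align}
(-\Delta+|u|^2)h&=|\nabla u|^2,\label{heq}\\
(dd^*+d^*d+|u|^2)F&=2\Omega,\label{Feq}\\
\re\langle\nabla^*\nabla(\nabla u),\nabla u\rangle&=h|\nabla u|^2-|\langle\nabla u,u\rangle|^2-\Ric:S+2F:\Omega.\label{bochner}
\end{align}
\end{lemma}

\begin{proof}
Pairing the first equation of \eqref{EL} with $u$ gives \eqref{heq}. Applying $d$ to the second and using \eqref{dtheta} gives \eqref{Feq}. Next, $\nabla_kF_{kl}=-\theta_l$ and $\nabla_lh=-\re\langle\nabla_lu,u\rangle$, so
\begin{align*}
\nabla_k\nabla_k\nabla_lu&=\nabla_l\nabla_k\nabla_ku+\Ric_{kl}\nabla_ku-2iF_{kl}\nabla_ku-i(\nabla_kF_{kl})u\\
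&=-h\nabla_lu+\langle\nabla_lu,u\rangle u+\Ric_{kl}\nabla_ku-2iF_{kl}\nabla_ku .
\end{align*}
Pair this with $-\nabla_lu$ and take real parts to obtain \eqref{bochner}.
\end{proof}

Let $\phi$ be a section of $L^{\oplus r}$ and $a$ a real $1$-form, both compactly supported. Let $Q(\phi,a)$ be the coefficient of $t^2$ in the energy of $(\nabla-ita,u+t\phi)$. Stability means $Q\geq0$. By density, this inequality extends to compactly supported Lipschitz variations.

\begin{lemma}\label{hessian}
We have $Q(\phi,a)=\int_Xq(\phi,a)$, where
\begin{align*}
q(\phi,a)={}&|\nabla\phi|^2+|\langle\phi,u\rangle|^2-h|\phi|^2+|\nabla a|^2+\Ric(a,a)+|u|^2|a|^2\\
&-4a_k\im\langle\nabla_ku,\phi\rangle-(\dv a-\im\langle\phi,u\rangle)^2 .
\end{align*}
\end{lemma}

\begin{proof}
Expanding the energy gives
\begin{equation}\label{Qraw}
Q=\int_X|\nabla\phi-iau|^2-2a_k\im\langle\nabla_ku,\phi\rangle+|da|^2+(\re\langle\phi,u\rangle)^2-h|\phi|^2 .
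\end{equation}
The cross term in the first square is $-2a_k\im\langle\nabla_k\phi,u\rangle$. Integration by parts replaces it by
\[
2(\dv a)\im\langle\phi,u\rangle-2a_k\im\langle\nabla_ku,\phi\rangle .
\]
Now use $\int|da|^2=\int|\nabla a|^2+\Ric(a,a)-(\dv a)^2$ and complete the square.
\end{proof}

Until the end of Section \ref{vanishing}, and in Section \ref{technical}, $X$ and $(A,u)$ satisfy the hypotheses of Theorem \ref{stable}. Let $\rho$ be the distance from the base point. For $R\geq2$, let $\eta_R$ equal $1$ on $X_R$, $2-\log\rho/\log R$ on $X_{R^2}\setminus X_R$, and $0$ elsewhere. Summing the growth bound over dyadic annuli gives
\begin{equation}\label{cutoff}
\int_X|\nabla\eta_R|^2e\leq\frac{C}{\log R}.
\end{equation}

\begin{lemma}\label{liouville}
Let $s$ be a locally Lipschitz section of a vector bundle with a metric connection. Suppose $|s|^2\leq Ce$ and
\[
\int_X\langle\nabla s,\nabla(\eta^2s)\rangle+\eta^2|u|^2|s|^2\leq0
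\]
for every compactly supported Lipschitz function $\eta$. Then $s\equiv0$.
\end{lemma}

\begin{proof}
The inequality can be rewritten as
\[
\int_X|\nabla(\eta s)|^2+\eta^2|u|^2|s|^2\leq\int_X|\nabla\eta|^2|s|^2 .
\]
Take $\eta=\eta_R$ and let $R\to\infty$. By \eqref{cutoff}, $s$ is parallel and vanishes where $u\neq0$.
\end{proof}

By \eqref{heq}, the lemma applies to $s=\min(h,0)$. Hence
\begin{equation}\label{hpos}
0\leq h\leq\half .
\end{equation}

\subsection{The vanishing argument}\label{vanishing}
Our sign convention makes $R_{1212}$ a sectional curvature. Put $(\mathring RY)_{ij}=R_{ikjl}Y_{kl}$. For a complex $2$-tensor $Y$ define
\begin{align*}
\SR Y&=\Ric Y+Y\Ric-\mathring RY-\sum\nolimits_\nu B_\nu YB_\nu,\\
PY&=\nabla^*\nabla Y+\SR Y+|u|^2Y .
\end{align*}
These operators have smooth real coefficients and commute with transposition. The next lemma is where admissibility is used.

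\begin{lemma}\label{algebra}
\begin{enumerate}
\item On skew tensors, $\nabla^*\nabla+\SR=dd^*+d^*d$.
\item If $T$ is real symmetric, then $T:\SR T=2\Ric:T^2-\sum_\nu(B_\nu:T)^2$.
\item At each point there are Hermitian matrices $C_\gamma$, each real or purely imaginary, such that
\begin{equation}\label{commutator}
\SR Y=\half\sum\nolimits_\gamma[C_\gamma,[C_\gamma,Y]]+\half(DY+YD).
\end{equation}
In particular, $\SR$ is self-adjoint and non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gauss equation gives
\[
\mathring RY=\sum\nolimits_\nu\big((B_\nu:Y)B_\nu-B_\nu Y^tB_\nu\big).
\]
For skew $Y$, it follows that $\SR Y=\Ric Y+Y\Ric-2\mathring RY$. This is the curvature term in the Weitzenb\"ock formula for $2$-forms, which proves (1). For symmetric $Y$, it follows that $\SR Y=\Ric Y+Y\Ric-\sum(B_\nu:Y)B_\nu$, which proves (2).

As the curvature operator is non-negative, $R_{ijkl}=\sum_\beta H^\beta_{ij}H^\beta_{kl}$ for some real skew matrices $H^\beta$. Then $\mathring RY=\sum(iH^\beta)Y(iH^\beta)$ and $\Ric=\sum(iH^\beta)^2$. Let the $C_\gamma$ be the matrices $iH^\beta$ together with the $B_\nu$. We obtain
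\[
\SR Y=\Ric Y+Y\Ric-\sum C_\gamma YC_\gamma,\qquad\sum C_\gamma^2=2\Ric-D,
\]
and \eqref{commutator} follows.
\end{proof}

We need two facts about $P$. Their proofs are deferred to Section \ref{technical}.

\begin{theorem}\label{potential}
There is a smooth real symmetric tensor $T$ such that $N=T+iF$ satisfies
\[
PN=2G,\qquad N\geq0,\qquad\tr N\leq2h .
\]
\end{theorem}

\begin{proposition}\label{kernel}
Suppose in addition that $DN=0$. Then $\ker N$ is a parallel subbundle of $TX\otimes\C$. It is contained in $\ker G$ and preserved by every $C_\gamma$.
\end{proposition}

Note that $PT=2S$ and $|T|\leq|N|\leq2h$. We now use $T$ to build variations.

\begin{lemma}\label{trace}
If $(A,u)$ is stable, then for every compactly supported Lipschitz function $\eta$,
\[
\int_X\eta^2\big(2\tr(G\bar N)+D:S+D:T^2\big)\leq\int_X|\nabla\eta|^2\big(|\nabla u|^2+|T|^2\big).
\]
\end{lemma}

\begin{proof}
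Choose a parallel orthonormal frame of $\R^a\times\T^b$, and let $V_\mu$ be the tangential parts of its members along $X$. Set
\[
\phi_\mu=-i\eta\nabla_{V_\mu}u,\qquad a_\mu=\eta TV_\mu .
\]
The function $\sum_\mu q(\phi_\mu,a_\mu)$ is unchanged by a constant rotation of the frame. To evaluate it at $x$, we may thus assume that each member of the frame is tangent or normal to $X$ at $x$.

A tangent member $e_l$ gives $V(x)=e_l$ and $\nabla V(x)=0$. We discard the last, non-positive, term of $q$. Since $\im\langle\nabla_ku,-i\nabla_lu\rangle=S_{kl}$, the tangent members together contribute at most
\begin{multline*}
|\nabla(\eta\nabla u)|^2+\eta^2\big(|\langle\nabla u,u\rangle|^2-h|\nabla u|^2\big)\\
+|\nabla(\eta T)|^2+\eta^2\big(\Ric:T^2+|u|^2|T|^2-4S:T\big).
\end{multline*}
A normal member $\nu$ gives $V(x)=0$ and $\nabla V(x)=B_\nu$. At $x$ we then have $\phi=0$, $a=0$, $\nabla_k\phi=-i\eta\nabla_{B_\nu e_k}u$ and $\nabla_ka=\eta TB_\nu e_k$. Its contribution is
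\[
\eta^2\big(B_\nu^2:S+B_\nu^2:T^2-(B_\nu:T)^2\big).
\]
Add these terms, using $\sum B_\nu^2=\Ric-D$ and Lemma \ref{algebra}(2):
\begin{align*}
\sum_\mu q(\phi_\mu,a_\mu)\leq{}&|\nabla(\eta\nabla u)|^2+\eta^2\big(|\langle\nabla u,u\rangle|^2-h|\nabla u|^2+\Ric:S\big)\\
&+|\nabla(\eta T)|^2+\eta^2\big(T:\SR T+|u|^2|T|^2\big)\\
&-\eta^2\big(4S:T+D:S+D:T^2\big).
\end{align*}
For any smooth section $s$, we have $\int|\nabla(\eta s)|^2=\int\eta^2\re\langle\nabla^*\nabla s,s\rangle+|\nabla\eta|^2|s|^2$. By \eqref{bochner}, the first line on the right has integral $\int2\eta^2F:\Omega+|\nabla\eta|^2|\nabla u|^2$. Since $PT=2S$, the second has integral $\int2\eta^2S:T+|\nabla\eta|^2|T|^2$. Finally,
\[
\tr(G\bar N)=G_{kl}N_{kl}=S:T-\Omega:F .
\]
The claim now follows from $\sum_\mu Q(\phi_\mu,a_\mu)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}, (1)$\Rightarrow$(2)]
Recall that positive semidefinite matrices $Y,Y'$ satisfy $\tr(YY')\geq0$, with equality only if $YY'=0$. Hence all three terms on the left in Lemma \ref{trace} are non-negative. Taking $\eta=\eta_R$ and using \eqref{cutoff}, we find
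\[
G\bar N=0,\qquad DT=0 .
\]
Then $\tr(DN)=\tr(DT)=0$, so $DN=ND=0$ and
\begin{equation}\label{Neq}
\nabla^*\nabla N+\half\sum[C_\gamma,[C_\gamma,N]]+|u|^2N=2G .
\end{equation}
Taking the trace and comparing with \eqref{heq} gives $(-\Delta+|u|^2)(\tr N-2h)=0$. By Lemma \ref{liouville}, $\tr N=2h$.

Let $W=\ran N=(\ker N)^\perp$. By Proposition \ref{kernel}, $W$ is parallel and invariant under each $C_\gamma$. So is $\bar W$, because $\bar C_\gamma=\pm C_\gamma$. The orthogonal projection $\Pi$ onto $\bar W$ is therefore parallel and commutes with each $C_\gamma$. Moreover $G\Pi=0$, since $G\bar N=0$. Pairing \eqref{Neq} with $\Pi$ gives
\[
(-\Delta+|u|^2)\tr(\Pi N)=0 .
\]
By Lemma \ref{liouville}, $\tr(\Pi N)=0$. Thus $W$ is orthogonal to $\bar W$.

Define $I$ to be $i$ on $W$, $-i$ on $\bar W$, and $0$ on $(W\oplus\bar W)^\perp$. It is real, skew and parallel, and $I^3=-I$. The equation $\nabla_{Iv}u=i\nabla_vu$ is trivial for $v\in W$. For $v\in W^\perp$ both sides vanish, since $W^\perp$ is $I$-invariant and lies in $\ker G$.

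From $IN=NI=iN$ we get $IF=FI=T$ and $IT=TI=-F$. Hence $F(Iv,Iw)=F(v,w)$ and $F(v,Iv)=T(v,v)$. For real $v$, the last quantity equals $\langle Nv,v\rangle$, which is positive if $0\neq v\in\ran I$. Finally,
\[
\langle F,\omega_I\rangle=\half\tr(FI)=\half\tr N=h .\qedhere
\]
\end{proof}

\subsection{Vortices and the energy identity}
Let $I$ be a partial complex structure and $\omega=\omega_I$. Choose orthonormal bases $\{v_p,Iv_p\}$ of $\ran I$ and $\{w_j\}$ of $\ker I$, and put
\[
b_I(u)=\sum_p|\nabla_{v_p}u+i\nabla_{Iv_p}u|^2+\sum_j|\nabla_{w_j}u|^2,\qquad I^*F=F(I\cdot,I\cdot).
\]
The following is Bogomol'nyi's identity; compare \cite{Bradlow}.

\begin{lemma}\label{energy}
For any pair $(A,u)$,
\begin{align*}
e={}&b_I(u)+\big(|F|^2-\langle F,I^*F\rangle\big)+\big(h-\langle F,\omega\rangle\big)^2\\
&+\langle F+d\theta,\omega\rangle-\half\langle F\wedge F,\omega\wedge\omega\rangle .
\end{align*}
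\end{lemma}

\begin{proof}
Expanding $b_I(u)$ and using \eqref{dtheta}, we have
\begin{equation}\label{dirichlet}
|\nabla u|^2=b_I(u)+2\langle\Omega,\omega\rangle=b_I(u)+\langle d\theta,\omega\rangle+|u|^2\langle F,\omega\rangle .
\end{equation}
Also,
\[
\half\langle F\wedge F,\omega\wedge\omega\rangle=\sum_{p<p'}(F\wedge F)(v_p,Iv_p,v_{p'},Iv_{p'})=\langle F,\omega\rangle^2-\langle F,I^*F\rangle .
\]
Combine these identities with $|u|^2=1-2h$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{stable}]
Since $|I^*F|\leq|F|$, the first three terms in Lemma \ref{energy} are non-negative. They all vanish exactly when \eqref{vortex} holds. A compactly supported perturbation changes $F+d\theta$ and $F\wedge F$ by differentials of compactly supported forms. As $\omega$ is parallel, it does not change the integral of the last two terms. So every $I$-vortex minimizes the energy among such perturbations, and in particular is a solution. This proves (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is immediate.
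\end{proof}

\section{Proofs of Theorem \ref{potential} and Proposition \ref{kernel}}\label{technical}

Both proofs use the following computation. Suppose $C$ is Hermitian and $Y,Y'$ are diagonal in the same unitary basis, with real eigenvalues $y_k,y'_k$. Then
\begin{equation}\label{eigen}
\tr\big([C,[C,Y]]\,Y'\big)=\sum_{k,l}|C_{kl}|^2(y_k-y_l)(y'_k-y'_l).
\end{equation}

\begin{proof}[Proof of Theorem \ref{potential}]
Exhaust $X$ by smooth bounded connected domains $U_j$ on which $u\not\equiv0$. If $X$ is closed, take $U_j=X$. Since $\SR\geq0$, the operator $P$ is positive definite on $U_j$ under the Dirichlet condition. So there is a smooth Hermitian tensor $N_j$ with $PN_j=2G$ on $U_j$ and $N_j=0$ on $\partial U_j$.

\textit{Step 1: positivity.} Let $s=\min(N_j,0)$, defined by functional calculus. The map $Y\mapsto Y_-=\min(Y,0)$ is the nearest point projection onto the convex cone of negative semidefinite Hermitian matrices. It therefore satisfies
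\[
\langle Y-Y',Y_--Y'_-\rangle\geq|Y_--Y'_-|^2 .
\]
It also commutes with unitary conjugation, hence with parallel transport. Thus $s$ is Lipschitz, vanishes on $\partial U_j$, and satisfies $\langle\nabla N_j,\nabla s\rangle\geq|\nabla s|^2$ almost everywhere.

By \eqref{commutator} and \eqref{eigen}, $\langle\SR N_j,s\rangle\geq\tr(Ds^2)\geq0$. Pairing the equation for $N_j$ with $s$ gives
\[
\int_{U_j}|\nabla s|^2+|u|^2|s|^2\leq2\int_{U_j}\tr(Gs)\leq0 .
\]
So $s=0$, that is, $N_j\geq0$.

\textit{Step 2: the upper bound.} By \eqref{commutator} and \eqref{heq},
\[
(-\Delta+|u|^2)(2h-\tr N_j)=\tr(DN_j)\geq0 .
\]
On $\partial U_j$ we have $2h-\tr N_j\geq0$ by \eqref{hpos}. The maximum principle gives $\tr N_j\leq2h$, and hence $|N_j|\leq2h$. By interior elliptic estimates, a subsequence converges smoothly on compact sets to some $N\geq0$ with $PN=2G$ and $\tr N\leq2h$.

\textit{Step 3: the imaginary part.} We have $P(\im N)=2\Omega$. By \eqref{Feq} and Lemma \ref{algebra}(1), also $PF=2\Omega$. The difference $s=F-\im N$ satisfies $Ps=0$ and $|s|^2\leq Ce$. Since $\SR\geq0$, Lemma \ref{liouville} gives $s=0$.
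\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
The hypothesis $DN=0$ gives \eqref{Neq}. We first show that $N$ has constant rank. Let $\sigma_k\geq0$ be the sum of the $k$ smallest eigenvalues of $N$. Fix $x\in X$, let $\Pi$ be the projection onto the span of $k$ corresponding orthonormal eigenvectors at $x$, and extend $\Pi$ by parallel transport along geodesics from $x$. Then $\nabla\Pi$ and $\nabla^*\nabla\Pi$ vanish at $x$.

The smooth function $w=\tr(\Pi N)$ satisfies $w\geq\sigma_k$ near $x$, with equality at $x$. At that point,
\[
(-\Delta+|u|^2)w=2\tr(\Pi G)-\half\sum\tr\big([C_\gamma,[C_\gamma,N]]\,\Pi\big)\geq0
\]
by \eqref{eigen}. Thus the continuous function $\sigma_k$ is a non-negative supersolution of $-\Delta+|u|^2$ in the barrier sense. By the strong maximum principle \cite{Calabi}, it is either everywhere positive or identically zero. This holds for each $k$, so $\ker N$ is a smooth subbundle.

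Let $v$ be a local section of $\ker N$. Differentiating $Nv=0$ gives $(\nabla_kN)v=-N\nabla_kv$. Differentiating again and pairing with $v$ gives
\[
\langle(\nabla^*\nabla N)v,v\rangle=-2\langle N\nabla_kv,\nabla_kv\rangle .
\]
Evaluating \eqref{Neq} on $v$, we obtain
\[
2\langle Gv,v\rangle+2\langle N\nabla_kv,\nabla_kv\rangle+\sum\nolimits_\gamma\langle NC_\gamma v,C_\gamma v\rangle=0 .
\]
Each term is non-negative. Hence $Gv=0$, and $\nabla_kv$ and $C_\gamma v$ lie in $\ker N$.
\end{proof}

\section{When $X$ is closed}\label{closed}

Let $X=\T\times M$, and let $M=M_1\times\dots\times M_k$ be the decomposition into irreducible factors, with K\"ahler forms $\omega_j$. Each $M_j$ is simply connected and has $b_2=1$. A form on $X$ is harmonic if and only if it is parallel, and if and only if it is invariant under the identity component of the isometry group. Averaging a closed form over that group gives its harmonic representative.

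Thus $\Theta=\Theta_\T+\sum c_j\omega_j$, where $\Theta_\T$ is a constant form on $\T$. Since $\Theta_\T/2\pi$ is integral, its kernel is tangent to a subtorus $\T_0$. We set
\[
Z=(\T/\T_0)\times\prod_{c_j\neq0}M_j .
\]
Both $I_L$ and $\Theta$ descend to $Z$. There $I_L$ is a parallel complex structure, and $\Theta$ is a positive $(1,1)$-form with $\langle\Theta,\omega_{I_L}\rangle=\tau(L)$.

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1: the complex structure.} Let $(A,u)$ be stable with $u\not\equiv0$. By Theorem \ref{stable} and Proposition \ref{examples}, it is an $I$-vortex with $F(v,Iv)>0$ for $0\neq v\in\ran I$. The form $\omega_I$ is parallel, hence invariant. Averaging $F$, we find that $I^*\Theta=\Theta$ and $\Theta(v,Iv)>0$ for $0\neq v\in\ran I$. Diagonalizing $\Theta$ in a unitary basis of $\ran I$ shows that $I=I_L$. Moreover,
\[
\tau(L)\Vol(X)=\int_X\langle F,\omega_I\rangle=\int_Xh<\half\Vol(X).
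\]
This proves the first assertion. Conversely, an $I_L$-vortex is an absolute minimizer by Lemma \ref{energy}. It remains to classify $I_L$-vortices with $u\not\equiv0$ when $\tau(L)<\half$.

\textit{Step 2: descent to $Z$.} For such a vortex, $\iota_vF=0$ and $\nabla_vu=0$ whenever $v$ is tangent to a fiber of $\pi$. The first equation implies that $A$ is flat on the fibers, with holonomy independent of the fiber. The second, together with $u\not\equiv0$, shows that this holonomy is trivial. The fiberwise parallel sections of $L$ thus form a line bundle over $Z$, and the same two equations say that $A$ and $u$ descend to it. Hence pull-back identifies our vortices, up to gauge, with isomorphism classes of vortices with nonzero section on those line bundles over $Z$ that pull back to $L$.

\textit{Step 3: holomorphic data.} This step is Bradlow's argument \cite{Bradlow}. A vortex on $Z$ is a holomorphic pair $(\SL,f)$ together with a Hermitian metric on $\SL$ for which the last equation of \eqref{vortex} holds. By the $\partial\bpartial$-lemma, $\SL$ has a metric with $F=\Theta$. Multiplying it by $e^{-2\alpha}$ gives $F=\Theta+2i\partial\bpartial\alpha$, and the equation becomes
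\[
\Delta\alpha+\half|f|^2e^{-2\alpha}=\half-\tau(L).
\]
By Kazdan and Warner \cite{KW}, the equation $\Delta\alpha+we^{-2\alpha}=c$ on a closed connected manifold has a unique smooth solution whenever $w\geq0$ is smooth, $w\not\equiv0$, and $c$ is a positive constant. This gives the bijection.

\textit{Step 4: the case $u\equiv0$ on $X=M$.} Here $F=\Theta$, and \eqref{Qraw} and \eqref{dirichlet} give
\[
Q(\phi,a)=\int_Mb_{I_L}(\phi)+\big(\tau(L)-\half\big)|\phi|^2+|da|^2 .
\]
As $M$ is simply connected, $(L,A)$ is the pull-back of a positive homogeneous line bundle over $Z$. By the Borel--Weil theorem, there is a section $\phi\neq0$ with $b_{I_L}(\phi)=0$. So stability forces $\tau(L)\geq\half$. In that case every pair satisfies
\[
\int_M\big(h-\langle F,\omega_{I_L}\rangle\big)^2\geq\big(\tau(L)-\half\big)^2\Vol(M),
\]
by $h\leq\half$ and the Cauchy--Schwarz inequality. The pair with $u=0$ and $F=\Theta$ attains equality, and the first two terms in Lemma \ref{energy} vanish for it. It is therefore an absolute minimizer.
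\end{proof}

\begin{proof}[Proof of Theorem \ref{vacuum}]
If $u\equiv0$, then $F$ is harmonic and hence zero. Since $X$ is simply connected, there is a parallel section $\phi\neq0$, and $Q(\phi,0)<0$. So a stable solution has $u\not\equiv0$, and it is an $I$-vortex by Theorem \ref{stable}. The form $\omega_I$ is harmonic, so $I=0$. The listed manifolds are simply connected with $b_2=0$, and they are admissible by Proposition \ref{examples}.
\end{proof}

\Remark The extrinsic condition in Definition \ref{admissible} cannot be dropped, even for symmetric spaces. Let $L$ be the nontrivial line bundle over a round $\mathbb{RP}^3$, and let $r=1$. A solution with $u\equiv0$ is flat, and it is unstable if the radius is large. A minimizer of $\E$, which exists by the direct method, is then a stable solution with $u\not\equiv0$. It is not a vortex, because the only partial complex structure is $0$ and $L$ has no section of unit length.

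\section{Vortices $\Rightarrow$ Polynomials}\label{VP}

Let $X=\R^4$. Quadratic energy growth excludes $u\equiv0$. A partial complex structure $I$ extends to a constant orthogonal complex structure $J$, and an $I$-vortex is then a $J$-vortex. So the first assertion of Theorem \ref{euclid} follows from Theorem \ref{stable}.

Fix $J$ and identify $X$ with $\C^2$. To a holomorphic map $f:\C^2\to\C^r$ and a real function $\alpha$ we associate the pair
\begin{equation}\label{ansatz}
\nabla=d+\bpartial\alpha-\partial\alpha,\qquad u=e^{-\alpha}f .
\end{equation}
It has $F=2i\partial\bpartial\alpha$, and it is a $J$-vortex if and only if
\begin{equation}\label{scalar}
\Delta\alpha=\half\big(1-|f|^2e^{-2\alpha}\big).
\end{equation}

\begin{theorem}\label{polynomial}
Every $J$-vortex with quadratic energy growth is gauge equivalent to a pair \eqref{ansatz} in which $f$ is a nonzero polynomial map and $\alpha\leq C\log(2+|x|)$. The vortex determines $f$ up to a constant factor.
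\end{theorem}

\begin{proof}
Let $\chi\geq0$ be smooth, compactly supported and equal to $1$ on $X_1$, and put $\chi_R(x)=\chi(x/R)$. By \eqref{heq} and \eqref{hpos},
\[
\int\chi_R|u|^2h=\int\chi_R|\nabla u|^2+h\Delta\chi_R\leq CR^2 .
\]
Since $h=|u|^2h+2h^2$, we get $\int_{X_R}h\leq CR^2$ for $R\geq1$. Define
\[
\alpha(x)=\frac1{4\pi^2}\int_{\R^4}\Big(\frac1{1+|y|^2}-\frac1{|x-y|^2}\Big)h(y)\,dy .
\]
On $|y|\geq2|x|+2$ the kernel is $O((1+|x|)|y|^{-3})$, so this region contributes $O(1)$. On the remaining region, the positive term contributes at most $C\log(2+|x|)$. Thus $\Delta\alpha=h$ and $\alpha\leq C\log(2+|x|)$. The mean of $\alpha$ over $X_R$ is at least $\alpha(0)$, so
\begin{equation}\label{L1}
R^{-4}\int_{X_R}|\alpha|\leq C\log R\qquad(R\geq2).
\end{equation}

The form $F-2i\partial\bpartial\alpha$ is closed, of type $(1,1)$ and orthogonal to $\omega_J$. It is therefore anti-self-dual, and its coefficients are harmonic functions. They are unchanged by convolution with a radial mollifier at scale $R$. At a fixed point, the convolution of $F$ is $O(R^{-1})$ by the energy bound, and that of $\partial\bpartial\alpha$ is $O(R^{-2}\log R)$ by \eqref{L1}. Hence $F=2i\partial\bpartial\alpha$.

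After a gauge transformation the vortex has the form \eqref{ansatz}, with $f$ holomorphic. Since $|f|\leq e^\alpha\leq(2+|x|)^C$, the map $f$ is a polynomial.

Let $(f',\alpha')$ be a second such description. Then $\alpha'$ also satisfies \eqref{L1}, so the harmonic function $\alpha-\alpha'$ is constant. The two connection forms agree, so the gauge transformation between the descriptions is constant. Thus $f'$ is a constant multiple of $f$.
\end{proof}

\section{Polynomials $\Rightarrow$ Vortices}\label{PV}

\subsection{Existence of solutions}
Let $f\neq0$ be a polynomial map of degree $d$, with top homogeneous part $f_d$. Set
\[
\Psi=\sum_{k=0}^d\Delta^k|f|^2 .
\]
The $k$-th term is $4^k\sum|\partial_{z_{j_1}}\cdots\partial_{z_{j_k}}f|^2$, and the last term is a positive constant. Hence $\Psi>0$, $\Psi\geq|f|^2$ and $\Psi-\Delta\Psi=|f|^2$.

\begin{theorem}\label{existence}
Equation \eqref{scalar} has a smooth solution with $\log|f|\leq\alpha\leq\half\log\Psi$. The corresponding vortex satisfies $\int_{X_R}e=(2\pi^2d+o(1))R^2$.
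\end{theorem}

\begin{proof}
\textit{Step 1: the solution.} The function $\alpha_+=\half\log\Psi$ is a supersolution, because
\[
\Delta\alpha_+\leq\frac{\Delta\Psi}{2\Psi}=\half\big(1-|f|^2e^{-2\alpha_+}\big).
\]
The function $|x|^2/16-C$ is a subsolution, and it lies below $\alpha_+$ on $X_R$ if $C$ is large. So \eqref{scalar} has a solution $\alpha_R\leq\alpha_+$ on $X_R$ with boundary values $\alpha_+$.

On the open set where $\alpha_R<\log|f|$, we have $\Delta\alpha_R<0\leq\Delta\log|f|$. The two functions agree on the boundary of this set, so the minimum principle shows that it is empty. Thus $\log|f|\leq\alpha_R\leq\alpha_+$ and $0\leq\Delta\alpha_R\leq\half$. Since $\log|f|$ is locally integrable, elliptic estimates give a subsequence that converges smoothly on compact sets. Let $\alpha$ be its limit.

\textit{Step 2: spherical means.} Let $c$ be the mean of $\log|f_d|$ over the unit sphere. For $x\in\C^2$ and $|\zeta|=1$, the function $t\mapsto\log|t^df(x+\zeta/t)|$ is subharmonic on $\C$, with value $\log|f_d(\zeta)|$ at $0$. Averaging over $|t|=1/R$ and over $\zeta$ shows that the mean of $\log|f|$ over any sphere of radius $R$ is at least $d\log R+c$. Since $y\mapsto\alpha(y)-|y-x|^2/16$ is superharmonic, the case $R=1$ gives $\alpha(x)\geq c-\frac1{16}$. Therefore
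\begin{equation}\label{logbound}
|\alpha(x)|\leq C\log(2+|x|).
\end{equation}

Let $m(R)$ be the mean of $\alpha$ over $\partial X_R$. We have $R^{-2d}\Psi(R\zeta)\to|f_d(\zeta)|^2$ uniformly on the unit sphere. Fatou's lemma and the lower bound above give
\[
m(R)=d\log R+c+o(1).
\]
The function $2\pi^2R^3m'(R)=\int_{X_R}h$ is non-decreasing. For $\lambda>1$ this yields
\[
\frac{2\,(m(R)-m(R/\lambda))}{\lambda^2-1}\leq Rm'(R)\leq\frac{2\,(m(\lambda R)-m(R))}{1-\lambda^{-2}} .
\]
Let $R\to\infty$ and then $\lambda\to1$. We obtain $Rm'(R)\to d$, that is,
\begin{equation}\label{flux}
\int_{X_R}h=(2\pi^2d+o(1))R^2 .
\end{equation}

\textit{Step 3: the energy.} The interior $L^2$ estimate for $\Delta\alpha=h$, together with \eqref{logbound} and \eqref{flux}, gives
\[
\int_{X_R}|F|^2\leq C\int_{X_{2R}}\big(h^2+R^{-4}\alpha^2\big)\leq CR^2 .
\]
For a vortex on $\C^2$ we have $|F|^2=h^2-*(F\wedge F)$, so \eqref{heq} gives
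\[
e=h-\Delta h-*(F\wedge F).
\]
Let $\chi$ be smooth and compactly supported, and put $\chi_R(x)=\chi(x/R)$. Then $\int\chi_R\Delta h=\int h\Delta\chi_R=O(1)$, and
\[
\int\chi_RF\wedge F=\int2i\alpha\,\partial\bpartial\chi_R\wedge F=O(R\log R).
\]
Hence $\int\chi_Re=\int\chi_Rh+o(R^2)$. Approximate the indicator function of $X_1$ from above and below by such $\chi$, and use \eqref{flux}.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{unique}
For a given $f$, at most one solution of \eqref{scalar} satisfies $\alpha\leq C\log(2+|x|)$ and defines a vortex with quadratic energy growth.
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'$ be two such solutions, and put $w=\alpha-\alpha'$. Then $w\Delta w\geq0$, so $|w|$ is subharmonic. By \eqref{L1}, $|w|\leq C\log R$ on $X_R$.

Fix $0<\delta<\frac14$. Where both $h$ and $h'$ are at most $\delta$, we have $|w|=\big|\log|u'|-\log|u|\big|\leq2\delta$. By the energy bound, the rest of $X_R$ has volume at most $C\delta^{-2}R^2$. So the mean of $|w|$ over $X_R$ tends to $0$ as $R\to\infty$. The mean value inequality gives $w\equiv0$.
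\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
The first assertion was proved at the start of Section \ref{VP}. Theorem \ref{polynomial} defines a map from gauge classes of vortices to polynomial maps modulo $\C^*$. It is injective by Lemma \ref{unique}. Theorem \ref{existence} shows that it is surjective and computes the energy.
\end{proof}

\appendix

\section{Some admissible manifolds}\label{A}

The computations below are classical; compare \cite{HW,Ohnita}.

\begin{proposition}\label{examples}
The class of admissible manifolds is closed under rescaling and Riemannian products. It contains:
\begin{enumerate}
\item Euclidean spaces and flat tori;
\item closed convex hypersurfaces on which no principal curvature exceeds the sum of the others;
\item irreducible symmetric spaces of compact type with $\Ric=\kappa g$ on which $-\Delta$ has an eigenvalue $0<\lambda\leq2\kappa$.
\end{enumerate}
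Class (3) includes all irreducible Hermitian symmetric spaces of compact type, as well as $S^n$ for $n\geq2$, $\mathbb{HP}^n$, $\mathbb{OP}^2$, $SU(n)$ and $Sp(n)$.
\end{proposition}

\begin{proof}
Rescalings and products are handled by rescaled and product immersions. For (1), use the identity map. For (2), let $k_j\geq0$ be the principal curvatures. The curvature operator has eigenvalues $k_jk_l$ with $j\neq l$, and $D$ has eigenvalues $k_j\big(\sum_{l\neq j}k_l-k_j\big)$.

For (3), the curvature operator of a symmetric space of compact type is non-negative. Following Takahashi \cite{Takahashi}, let $\psi:X\to\R^a$ be the map whose components form an orthonormal basis of the $\lambda$-eigenspace. By homogeneity, $|\psi|$ is constant. By irreducibility of the isotropy representation, a constant multiple of $\psi$ is an isometric immersion, and we replace $\psi$ by this multiple. Differentiating $|\psi|^2$ twice gives $\langle\psi,\nabla d\psi\rangle=-g$. Therefore
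\[
\sum\nolimits_\nu(\tr B_\nu)B_\nu=\langle\Delta\psi,\nabla d\psi\rangle=\lambda g .
\]
The Gauss equation gives $\Ric=\lambda g-\sum B_\nu^2$, so $D=(2\kappa-\lambda)g\geq0$.

On a Hermitian symmetric space of compact type, a nonzero Killing field $V$ preserves the K\"ahler form, so $JV$ is the gradient of a function. The Killing identity $\nabla^*\nabla V=\kappa V$ and the Bochner formula show that this function, normalized to have mean zero, has eigenvalue $2\kappa$.

For the other examples, the standard values of $(\lambda_1,\kappa)$ are $(n,n-1)$ for $S^n$, $(8n+8,4n+8)$ for $\mathbb{HP}^n$, and $(48,36)$ for $\mathbb{OP}^2$. With the metric given by minus the Killing form, they are $\big(\frac{n^2-1}{2n^2},\frac14\big)$ for $SU(n)$ and $\big(\frac{2n+1}{4n+4},\frac14\big)$ for $Sp(n)$.
\end{proof}

\end{document}
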